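\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\QMU}{\textit{qM$\mu$}}
\newcommand{\MAX}{\textit{Max}}
\newcommand{\MIN}{\textit{Min}}
\newcommand{\Nx}{{\bigcirc}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\St}[1]{\mathsf{#1}}
\newcommand{\Name}[1]{{\rm #1} ---\quad}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\App}[1]{App.~\ref{#1}}
\newcommand{\Lem}[1]{Lem.~\ref{#1}}
\newcommand{\Thm}[1]{Thm.~\ref{#1}}

\begin{document}
\title{Alternation over Markov chains: the quantitative $\mu$-calculus
and qualitative tree automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Alternation over Markov chains}
\institute{}
\maketitle

\begin{abstract}
Alternating least and greatest fixed points give the modal $\mu$-calculus an
infinite hierarchy over trees, but add nothing over words. Markov chains lie
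between the two: they branch, yet neither player chooses the branch.

We show that the alternation hierarchy of the \emph{quantitative} $\mu$-calculus
is strict over finite Markov chains. For each $n$, two fixed chains with $2n{+}3$
states separate level $\Sigma_n$ from level $\Pi_n$.

\medskip
The corresponding automata are tree automata with \emph{qualitative}, that is
almost-sure, acceptance. We determine their index hierarchies: the alternating one
is infinite and linearly ordered, whereas the nondeterministic one stops at three
priorities.

\medskip
We also answer the question, left open by Berthon et al., whether alternating
B\"uchi automata of this kind can be made nondeterministic. They cannot: there is a
four-state universal B\"uchi automaton to which no nondeterministic parity
automaton is equivalent.
\end{abstract}

\section{Introduction}

The modal $\mu$-calculus \cite{Koz83} owes much of its power, and much of its
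difficulty, to the alternation of least and greatest fixed points. Over transition
systems each further alternation expresses something new \cite{Bra98,Len96}, and
that remains so over binary trees \cite{Arn99}. Over words, where the existential
and universal modalities coincide, the hierarchy collapses \cite{KV01}.

The \emph{quantitative} calculus \QMU\ \cite{MM97,HK97} takes truth values in
$[0,1]$, and its most basic models are Markov chains. There too the modalities
coincide: each takes the expected value after one step. In the game associated with
a formula the players choose between subformulae, but they have no influence on the
state. The lower bounds for trees, which depend on the players' steering through the
model, therefore do not apply. Nor do the upper bounds for words, in which the
players know the whole future. As far as we know, it has not been determined which
of the two behaviours prevails.

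\medskip
Our principal result is that the hierarchy is strict at every level, already over
finite chains with transition probabilities $1/2$ and $1$ (\Thm{t-logic}). The
separating formulae are short, and are presented as a worked example in
\Sec{s-example}.

The lower bound uses chains that keep returning to their initial state, so that the
game falls into rounds. We show in \Sec{s-rounds} that, with $n$ priorities, whether
the game has value one is decided by single rounds in which $n{+}1$ kinds of outcome
are compared lexicographically. Such comparisons see only boundedly many
alternations between ``with positive probability'' and ``with probability one'';
\Sec{s-logic} makes that precise and completes the proof.

\medskip
The same games define acceptance for tree automata with \emph{qualitative}
semantics, in which almost every branch must satisfy the parity condition
\cite{CHS14,FPS13,Ber21}. In \Sec{s-alt} we adapt the lower bound to them, and
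obtain their alternating index hierarchy exactly (\Thm{t-alt}).

For these automata there is a second question, about alternation of the
\emph{players}. Classically it can be removed, by the Simulation Theorem
\cite{MS95}. Fijalkow, Pinchinat and Serre \cite{FPS13} observed that no qualitative
analogue was known. Berthon et al.\ \cite[Sec.~1]{Ber21} ruled out an effective
translation for co-B\"uchi automata, and left open whether there is one for B\"uchi
automata. In \Sec{s-nondet} we find the nondeterministic index hierarchy
(\Thm{t-nondet}), and then show that for B\"uchi automata no translation exists,
effective or not (\Thm{t-sim}).

\medskip
Three combinatorial lemmas are proved in the appendices. Throughout, $n\geq1$, we
write $[i,j]$ for a range of integer priorities or levels, and relations on numbers
are applied to vectors componentwise.

\section{Games, formulae and automata}\label{s-defs}

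In this section we fix the definitions, and state the two results about games on
which we rely.

\subsection{Stochastic parity games}

An \emph{arena} is a directed graph, with parallel edges allowed. Each vertex is
terminal, or has at least one successor and belongs to \MAX, to \MIN\ or to chance.
Chance uses a fixed distribution giving each outgoing edge positive probability.
Strategies are deterministic, and may depend on the history unless they are called
\emph{memoryless}.

In a \emph{parity game} each terminal is won by one of the players, and the other
vertices carry priorities. An infinite play is won by \MAX\ when the \emph{least}
priority that occurs infinitely often is even. We say that even numbers are
\emph{owned} by \MAX, and odd numbers by \MIN. The \emph{value} of a vertex is the
minimax probability that \MAX\ wins from it.

\begin{fact}\label{f-mem}\Name{Memoryless strategies \cite{CJH04,Zie04}}
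In a finite parity game every vertex has a value, and each player has a memoryless
strategy that is optimal from every vertex. In particular \MAX\ can win almost
surely exactly where the value is one.
\end{fact}

Index $\Pi_n$ allows the priorities $[2,n{+}1]$, and index $\Sigma_n$ allows
$[3,n{+}2]$.\footnote{Adding two to every priority changes nothing. We start at 2 so
as to keep 1 free for an immediate loss.} Thus $\Pi_2$ is the B\"uchi condition and
$\Sigma_2$ the co-B\"uchi condition.

\subsection{The quantitative $\mu$-calculus}

A \emph{chain} is a finite Markov chain with an initial state, and with states
labelled from a finite set $\Lambda$. Formulae are given by
\[
 \phi ~::=~ X \mid \St f \mid \Nx\phi \mid \phi\sqcap\phi \mid \phi\sqcup\phi
 \mid \phi\oplus_\alpha\phi \mid \phi\lhd\St G\rhd\phi
 \mid \mu X.\phi \mid \nu X.\phi~,
\]
and denote functions from states to the real unit interval. An atom $\St f$ is such
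a function that depends only on the label. The operator $\Nx$ takes the expected
value after one step. The operators $\sqcap,\sqcup,\oplus_\alpha$ are pointwise
minimum, maximum and convex combination with weight $0<\alpha<1$. The conditional
selects its left argument where the label satisfies $\St G$, and its right argument
elsewhere. Finally $\mu$ and $\nu$ are the least and greatest fixed points. The
\emph{value} of a closed formula on a chain is its value at the initial state.

Name the bound variables apart. A formula is in $\Sigma_n$ (resp.\ $\Pi_n$) if they
can be given priorities of that index, odd for $\mu$ and even for $\nu$, so that
$\pr(X)\leq\pr(Y)$ whenever $X$ occurs free in the subformula that binds
$Y$.\footnote{Only real dependence is counted, following Niwi\'nski \cite{Niw86}.
Our separating formulae have all their binders at the front, so the results hold
also if syntactic nesting is counted.}

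The \emph{game} of a closed formula is played on pairs consisting of a subformula
occurrence and a state. Player \MAX\ resolves $\sqcup$, player \MIN\ resolves
$\sqcap$, chance resolves $\oplus_\alpha$, and the label resolves conditionals. At
$\Nx$, and only there, the chain takes a step. From a binder, or from the variable
it binds, play moves to the binder's body. At an atom the game ends, and \MAX\ wins
with the probability given by the atom. Variables carry their priorities, and all
other positions carry the largest priority of the index.

\begin{fact}\label{f-game}\Name{Game interpretation (McIver and Morgan \cite{MM07})}
On a finite chain, a closed formula and its game have the same
value.\footnote{In \cite{MM07} an infinite play is decided by the outermost variable
unfolded infinitely often, which has least priority among the variables so unfolded.
The operator $\oplus_\alpha$ is covered by adding a coin to the state, tossing it
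with a further transition, and testing it with a conditional.}
\end{fact}

\subsection{Qualitative tree automata}

A \emph{tree} is a function $t\colon\{0,1\}^*\to\Lambda$, where $0$ means left and
$1$ means right. It is \emph{regular} if it is the unfolding of a finite graph. An
\emph{(alternating) automaton} has a finite set $Q$ of states with priorities
$\pr(q)$, an initial state, and for each state $q$ and letter $a$ a set
$\delta(q,a)$ of subsets of $Q\times Q$.

In its acceptance game, at node $u$ and state $q$, first \MAX\ chooses
$D\in\delta(q,t(u))$. Then \MIN\ chooses $(q_0,q_1)\in D$. Finally a fair coin
chooses $d\in\{0,1\}$, and play continues at node $ud$ and state $q_d$. A player who
cannot choose loses. The tree is \emph{accepted} if \MAX\ has a strategy that wins
almost surely, from the root and the initial state, against every strategy of \MIN.
On a regular tree this game is the unfolding of a finite one, so that
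Fact~\ref{f-mem} applies.

An automaton is \emph{universal} if every $\delta(q,a)$ is a singleton, and
\emph{nondeterministic} if every $D$ is. In the latter case a strategy is simply a
\emph{run}, and it is accepting when almost every branch satisfies the parity
condition. The automata of \cite{FPS13,Ber21} give a choice to only one player at
each state. All our separating automata have that form, while our lower bounds do
not assume it.

\section{Worked example: a sequence of offers}\label{s-example}

\subsection{Describing the game}

There are two \emph{places} $A_h,B_h$ at each \emph{height} $h\geq0$. At a place of
positive height, chance \emph{offers} a place just below:
\[
 A_{h+1}\text{ always offers }B_h~;\qquad
 B_{h+1}\text{ offers }A_h\text{ or }B_h,\text{ each with positive probability.}
\]
The \emph{offer game} of height $\ell\geq2$ starts at $A_\ell$ or at $B_\ell$, and
has these rules.
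\begin{enumerate}
\item At height $h\geq2$ the owner of $h$ may \emph{accept} the offer, and play then
moves to the offered place.
\item He may instead \emph{refuse} it. Priority $h{+}1$ is then recorded, and a new
\emph{attempt} begins at the starting place.
\item At height 1 the offer is final: \MAX\ wins if it is $B_0$, and loses if it is
$A_0$.
\end{enumerate}
Thus an infinite play is lost by the owner of the lowest height at which there are
infinitely many refusals.

\subsection{The value of the game}

Say that $B_h$ \emph{favours} the owner of $h$, and that $A_h$ favours the other
player.

\begin{lemma}\label{l-offer}\Name{Value of the offer game}
If the starting place favours \MAX, the value is one. Otherwise it is at most
$\beta$, where $\beta<1$ is the probability that $B_1$ offers $B_0$.
\end{lemma}
\begin{proof}
Let $P$ be the favoured player, and let $P$ accept exactly the offers that favour
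him. At a height owned by the opponent, the place favouring $P$ is $A_h$, and its
only offer favours $P$ again. So all places reached at positive heights favour $P$.
At a height owned by $P$ that place is $B_h$, which makes an acceptable offer with
positive probability.

Let the opponent use a memoryless optimal strategy; it is enough to compute the
outcome of these two strategies. The attempts are independent and identically
distributed. Let $h\geq1$ be the least positive height that an attempt reaches with
positive probability.

If $h\geq2$, then $h$ is owned by the opponent, who always refuses there. Almost
surely the least priority recorded infinitely often is $h{+}1$, and $P$ wins. If
$h=1$, then height 1 is almost surely reached. For $P=\MAX$ the place is $A_1$, and
\MAX\ wins. For $P=\MIN$ it is $B_1$, and \MAX\ wins with probability $\beta$. \qed
\end{proof}

\subsection{The game as a formula}

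Put $\ell=n{+}1$. The chain $\mathcal A_n$ has initial state $A_\ell$, and the chain
$\mathcal B_n$ has initial state $B_\ell$. In both, the other states are the places
of height less than $\ell$, making $2n{+}3$ states in all. Transitions follow the
offers, with probability $1/2$ each when there are two. From height 0 the chain
returns to its initial state. State $A_0$ is labelled $a$ and all others are
labelled $b$.

Let the atom $\St{ok}$ be zero at $a$ and one at $b$, and define
\[
 \theta_1=\Nx\,\St{ok}~,\qquad
 \theta_h=\begin{cases}
  \Nx(\theta_{h-1}\sqcup\Nx^hX_h)&\text{for even }h\geq2,\\
  \Nx(\theta_{h-1}\sqcap\Nx^hX_h)&\text{for odd }h\geq3,
 \end{cases}
\]
\[
 \phi_n~=~\mu X_2.\,\nu X_3.\,\mu X_4\cdots\theta_{n+1}~,
\]
in which $X_2,\ldots,X_{n+1}$ are bound alternately. Giving $X_h$ the priority
$h{+}1$ shows that $\phi_n$ is in $\Sigma_n$.

A player cannot send the chain back to its start. But he can wait until it gets
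there, and from height $h{-}1$ that takes exactly $h$ steps. So the game of $\phi_n$
is the offer game. By Fact~\ref{f-game} and \Lem{l-offer}, the value of $\phi_n$ is
one on one of $\mathcal A_n,\mathcal B_n$, and at most $1/2$ on the other.

For example $\phi_1$ is $\mu X.\Nx(\Nx\St{ok}\sqcup\Nx\Nx X)$. Its value on
$\mathcal A_1$ is the least solution of $x=\max(\frac12,x)$, which is $\frac12$. Its
value on $\mathcal B_1$ is the least solution of $x=\frac12+\frac12\max(\frac12,x)$,
which is one.

\section{Games in rounds: what a few priorities can observe}\label{s-rounds}

In this section we reduce questions about value one in a repeated game to questions
about one repetition. Fix a number $\ell\geq2$ and a finite set $Q$.

\begin{definition}\Name{Rounds}
A \emph{round} is a finite arena with an \emph{entry} vertex for each $q\in Q$, and
with each terminal labelled by an \emph{outcome} $(p,q')\in[1,\ell]\times Q$. From
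every vertex, and under all strategies, a terminal must be reached almost surely.

In the \emph{repetition} of a round $R$, an outcome $(1,q')$ is an immediate loss
for \MAX. After any other outcome $(p,q')$, priority $p$ is recorded and play
resumes at entry $q'$. This is a finite parity game, and $\Win(R)$ is the set of
those $q$ whose entries have value one in it.
\end{definition}

\subsection{Grading a single round}

A \emph{marking} assigns to each outcome a \emph{level} in $[1,\ell]$. Consider
playing the round once, with the winner being the owner of \emph{the least level
that has positive probability}. That contest is solved by the following
construction.

\begin{definition}\label{d-grade}\Name{Grades}
Given a marking, proceed through $i=1,\ldots,\ell$. Let $V_i$ be the set of vertices
not yet graded. The vertices of \emph{grade} $i$ form the least set $L\subseteq V_i$
that contains each vertex of $V_i$ which
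\begin{enumerate}
\item[(a)] is a terminal of level $i$; or
\item[(b)] belongs to chance or to the owner of $i$, and has a successor in $L$; or
\item[(c)] belongs to the other player, and has no successor in $V_i\setminus L$.
\end{enumerate}
The \emph{rank} of such a vertex is the stage $1,2,\ldots$ at which it enters $L$,
when the rules are applied in parallel starting from the empty set.
\end{definition}

The grade and rank of a vertex depend only on the part of the arena reachable from
it. Order the levels by their worth to \MAX, that is
$1\prec3\prec5\prec\cdots\prec6\prec4\prec2$.

\begin{lemma}\label{l-grade}\Name{Properties of grades}
\begin{enumerate}
\item[(i)] Every vertex has a grade.
\item[(ii)] The grade of a non-terminal vertex is selected from the grades of its
successors: it is the numerically least at a chance vertex, the $\prec$-greatest at
a \MAX\ vertex, and the $\prec$-least at a \MIN\ vertex.
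\item[(iii)] The owner of the grade of a vertex $v$ has a memoryless strategy which
ensures, against every strategy of the opponent, that he owns the least level
reached from $v$ with positive probability.
\end{enumerate}
\end{lemma}
\begin{proof} See \App{a-grade}. \qed\end{proof}

We shall compare grades using two families of relations. For $0\leq j\leq\ell$ and
levels $x,y$, define
\[
 x\equiv_j y~\text{ iff }~\min(x,j)=\min(y,j)~,\qquad
 x\sqsubseteq_j y~\text{ iff }~x=y\text{ or }(x>j\text{ and }y\geq j)~.
\]
Thus $x\sqsubseteq_j y$ says that $x\equiv_j y$, and that $x=j$ implies $y=j$. The
relation $\sqsubseteq_0$ always holds, and $\sqsubseteq_\ell$ is equality. For
$j<\ell$ we have $x\equiv_{j+1}y$ just when both $x\sqsubseteq_j y$ and
$y\sqsubseteq_j x$.

\begin{lemma}\label{l-compare}\Name{Comparing grades}
\begin{enumerate}
\item[(i)] Each of the three selections in \Lem{l-grade}(ii) takes
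$\sqsubseteq_j$-related vectors to $\sqsubseteq_j$-related levels. The same holds
for $\equiv_j$.
\item[(ii)] If $j<\ell$ and $x\sqsubseteq_j y$, then
$y\sqsubseteq_{j+1}\min(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may take $j\geq1$. Each selection is the maximum for a linear order in
which $J=[j,\ell]$ is an interval with $j$ at one end. Two $\equiv_j$-related
vectors agree except at positions where both lie in $J$. So their maxima are equal
or both lie in $J$.

Suppose further that the vectors are $\sqsubseteq_j$-related and that the first has
maximum $j$. If $j$ is the top of $J$, then the second vector contains $j$ too, and
$j$ is its maximum. If $j$ is the bottom of $J$, then the first vector has no other
entry from $J$, and the vectors are equal.

For (ii), if $\min(x,y)\neq y$ then $y>x>j$. Hence $y>j{+}1$ and
$\min(x,y)\geq j{+}1$. \qed
\end{proof}

\subsection{From one round to many}

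Next we show that an almost-sure win in the repetition can be certified one round at
a time, with no more levels than there are priorities.

A \emph{link} is a triple $(q,p,q')$, viewed as an edge from $q$ to $q'$ of priority
$p$. An \emph{action at $q$} is a non-empty set of links leaving $q$. A non-empty
set of links is \emph{strongly connected} if the graph it forms on its sources and
targets is so. An \emph{end component} is a collection of actions whose union is
strongly connected.

\begin{lemma}\label{l-cert}\Name{Certificates}
Let $U$ be finite and $e$ even, and put $E=U\times[e,\ell]\times U$. Let
$\mathcal M$ be a collection of actions contained in $E$, all of whose end
components have even least priority. Then there is an assignment of levels
$\lambda\colon E\to[e,\ell]$ with these properties.
\begin{enumerate}
\item[(i)] The least level in each action of $\mathcal M$ is even.
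\item[(ii)] Suppose that $H\subseteq E$ is strongly connected and that, at each of
its vertices, the least level among the outgoing links of $H$ is even. Then the
least priority in $H$ is even.
\end{enumerate}
\end{lemma}
\begin{proof} See \App{a-cert}. \qed\end{proof}

Part (ii) applies also to links that occur nowhere in $\mathcal M$. That is what
lets us carry a certificate from one game to another.

\begin{lemma}\label{l-transfer}\Name{Transfer}
Suppose that, for every marking, corresponding entries of two rounds $R,R'$ have
equal grades. Then $\Win(R)=\Win(R')$.
\end{lemma}
\begin{proof}
By symmetry it suffices to show that $W=\Win(R)$ is contained in $\Win(R')$. Let
$\sigma$ be a memoryless optimal strategy for \MAX\ in the repetition of $R$. For
each $q\in W$, and each strategy of \MIN\ for one round from entry $q$, form the
action consisting of those $(q,p,q')$ for which the outcome $(p,q')$ has positive
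probability against $\sigma$. Let $\mathcal M$ be the collection of these actions.
Since $\sigma$ wins almost surely from $W$, all their links have $p\geq2$ and
$q'\in W$.

Given an end component of $\mathcal M$, let \MIN\ cycle through its actions at $q$
on successive visits to $q$. Almost surely, at each $q$ visited infinitely often,
every outgoing link of the component is taken infinitely often. By strong
connectivity all its links are then taken infinitely often. So its least priority is
even, and \Lem{l-cert} with $U=W$ and $e=2$ supplies $\lambda$.

For $q\in W$ define the marking
\[
 \lambda_q(p,q')=\begin{cases}
  \lambda(q,p,q')&\text{if $p\geq2$ and $q'\in W$,}\\ 1&\text{otherwise.}
 \end{cases}
\]
Under $\lambda_q$, entry $q$ of $R$ has even grade: otherwise \Lem{l-grade}(iii)
would give an action of $\mathcal M$ with odd least level. Hence entry $q$ of $R'$
has even grade too, and \Lem{l-grade}(iii) gives \MAX\ a memoryless strategy
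$\sigma_q$ for it.

Give each entry of $R'$ its own copy of the arena, which changes no value. The
$\sigma_q$ then combine into one memoryless strategy for the repetition. Play it
against a memoryless optimal strategy of \MIN, starting in $W$. The successive
outcomes form a finite Markov chain in which, from each $q\in W$, the least possible
$\lambda_q$-level is even. In particular level 1 is impossible, so priority 1 never
occurs and play stays in $W$. Almost surely the links taken infinitely often are all
the links of one recurrent class. They satisfy the hypothesis of \Lem{l-cert}(ii),
so \MAX\ wins almost surely. Since \MIN\ played optimally, the value is one. \qed
\end{proof}

\section{Proof of strictness}\label{s-logic}

To apply \Lem{l-transfer} we must cut a formula's game into rounds. An unguarded
variable could keep play at one state for ever, so we first remove that possibility.

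\begin{lemma}\label{l-step}\Name{Stepwise form}
Let $\psi$ be a closed $\Pi_n$ formula, and $\ell=n{+}1$. There are a finite set $Q$
with an initial element, finite non-empty sets of \emph{moves} for the two players,
and a distribution on $[1,\ell]\times Q$ for each element of $Q$, label and pair of
moves, such that on every chain $\psi$ has the value of the following game.

At $(q,s)$, first \MAX\ and then \MIN\ chooses a move. Chance draws $(p,q')$ from the
corresponding distribution, and then independently draws the next state $s'$ of the
chain. Priority $p$ is recorded, and play continues at $(q',s')$. Player \MAX\ wins
if 1 is never recorded and the least priority recorded infinitely often is even.
\end{lemma}
\begin{proof}
Let $Q$ consist of the subformula occurrences of $\psi$, together with $\top$ and
$\bot$. A move of \MAX\ selects an argument for every occurrence of $\sqcup$, and a
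move of \MIN\ does so for $\sqcap$.

Given an occurrence, a label and two moves, run the formula's game with those
selections until it meets some $\Nx q'$. The result is $(p,q')$, where $p$ is the
least priority seen. If no $\Nx$ is ever met then the play, finite or infinite, has
a winner, and the result is $(2,\top)$ or $(1,\bot)$ accordingly. From $\top$ the
result is always $(2,\top)$, and from $\bot$ it is $(1,\bot)$. This defines the
distributions.

A memoryless optimal strategy of either player in the formula's game determines one
move for each state $s$. Let him use those moves in the new game. Any reply there
can be carried out in the formula's game, by following each chosen move until the
next $\Nx$, and it has the same probability of winning. So each player can guarantee
in the new game the value of the old one, and Fact~\ref{f-game} applies. \qed
\end{proof}

We can now prove our principal result.

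\begin{theorem}\label{t-logic}\Name{Strictness over finite Markov chains}
The $\Sigma_n$ formula $\phi_n$ has value one on exactly one of the chains
$\mathcal A_n,\mathcal B_n$. Every $\Pi_n$ formula has value one on both of them or
on neither.

Hence, over finite Markov chains, $\Sigma_n$ and $\Pi_n$ are incomparable in
expressive power, and each is strictly weaker than both $\Sigma_{n+1}$ and
$\Pi_{n+1}$.
\end{theorem}
\begin{proof}
The claim about $\phi_n$ was shown in \Sec{s-example}. Take a $\Pi_n$ formula in
stepwise form, with $\ell=n{+}1$. A \emph{configuration} is a pair
$\kappa=(m,q)\in[1,\ell]\times Q$, where $m$ is the least priority recorded so far.

Form an arena with a vertex $(s,\kappa)$ for each place $s$ of height at most $\ell$
and each configuration. From $(s,\kappa)$ the two moves and the draw of $(p,q')$
lead, through intermediate vertices, to a chance vertex $\langle s,\kappa'\rangle$
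with $\kappa'=(\min(m,p),q')$. From there play moves to $(s',\kappa')$, where $s'$
is the offered place, or to a terminal with outcome $\kappa'$ if $s$ has height 0.
Taking the entries to be $(A_\ell,(\ell,q))$, or to be $(B_\ell,(\ell,q))$, gives
two rounds. Their repetitions are the games of \Lem{l-step} on $\mathcal A_n$ and
$\mathcal B_n$.

Fix a marking, and let $g(s)$ be the vector of grades of the vertices $(s,\kappa)$.
We claim that
\begin{equation}\label{e-ladder}
 g(A_h)~\sqsubseteq_h~g(B_h)\qquad\text{for }0\leq h\leq\ell~.
\end{equation}
For $h=0$ there is nothing to prove. Assume it for some $h<\ell$, fix $\kappa'$, and
let $x,y$ be the grades of $(A_h,\kappa')$ and $(B_h,\kappa')$. Then
$\langle A_{h+1},\kappa'\rangle$ has grade $y$, and $\langle B_{h+1},\kappa'\rangle$
has grade $\min(x,y)$. These are $\sqsubseteq_{h+1}$-related by
\Lem{l-compare}(ii). Since $A_{h+1}$ and $B_{h+1}$ have the same label, the moves
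leading to these chance vertices are the same for both. So \Lem{l-compare}(i) gives
(\ref{e-ladder}) for $h{+}1$.

At $h=\ell$ the relation is equality, and \Lem{l-transfer} gives the claim about
$\Pi_n$.

Thus $\phi_n$ is equivalent to no $\Pi_n$ formula. Exchanging $\sqcap$ with $\sqcup$,
$\mu$ with $\nu$, and $\St f$ with $1-\St f$ subtracts values from one and exchanges
$\Sigma_n$ with $\Pi_n$. So the dual of $\phi_n$ is equivalent to no $\Sigma_n$
formula. Finally, each class at level $n{+}1$ contains both classes at level $n$.
\qed
\end{proof}

\section{Alternating automata: an infinite linear hierarchy}\label{s-alt}

A tree automaton sees which direction is taken, and so it could tell the two offers
of $B_{h+1}$ apart. We prevent that by putting the exceptional offer far along a
comb.

Define a finite graph whose nodes each have a left and a right edge. Node $A_0$ is
labelled $a$, and all other nodes are labelled $b$. Both edges of $A_0$ and of $B_0$
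are \emph{exits}. Given $A_h,B_h$ and a length $N_h$, add new nodes with these
(left, right) successors:
\[
 A_{h+1}\to(B_h,A_{h+1})~,\qquad w_0\to(A_h,A_{h+1})~,\qquad
 w_{t+1}\to(B_h,w_t)\quad(t<N_h)~,
\]
and put $B_{h+1}=w_{N_h}$. The first left turn of a random walk now plays the part
of the offer. With $\ell=n{+}1$, let $T_A$ be the regular tree obtained by directing
all exits to $A_\ell$ and unfolding from there. Define $T_B$ likewise from $B_\ell$.

An automaton of index $\Pi_n$ gives two rounds on this graph, as follows. Replace a
stuck \MAX\ by a move to a looping state of priority 1, and a stuck \MIN\ by a move
to a looping state of priority 2. From vertex $(s,(m,q))$ play one step of the
acceptance game, arriving at $(s_d,(\min(m,\pr(q)),q_d))$, where $s_d$ is the
successor of $s$ in the chosen direction. If that edge is an exit, the new
configuration is the outcome. Entries, and the vectors $g(s)$, are as in the proof
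of \Thm{t-logic}.

\begin{lemma}\label{l-comb}\Name{Long combs}
For each $\Pi_n$ automaton the lengths $N_0,\ldots,N_{\ell-1}$ can be chosen so that
(\ref{e-ladder}) holds for every marking.
\end{lemma}
\begin{proof} See \App{a-comb}. \qed\end{proof}

Acceptance asks only for an almost-sure win, and as a result half of the indices are
redundant.

\begin{lemma}\label{l-cut}\Name{Removing the leading even priority}
Every $\Pi_{n+1}$ automaton is equivalent to a $\Sigma_n$ automaton.
\end{lemma}
\begin{proof}
Call the states of priority 2 \emph{special}, and give them priority 3 instead. Add
a state $\top$ in which \MIN\ is stuck. In the transitions of special states,
replace each pair $(q_0,q_1)$ by the two pairs $(\top,q_1)$ and $(q_0,\top)$. Thus
\MIN, after her usual choice, must \emph{cut} one direction, and she loses if the
coin takes it.

Suppose \MAX\ wins the old game almost surely. He plays the same way in the new one,
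fixing an original for each new pair. Almost surely a play either takes a cut
direction, and he wins, or makes only finitely many moves from special states, and
then its winner is the same as in the old game.

Conversely, suppose he wins the new game almost surely. In the old game he plays as
though, at each special state so far, \MIN\ had cut the direction not taken. Suppose
some strategy $\tau$ beats this with positive probability. A play that he loses makes
only finitely many moves from special states. So there is a node $u$ such that, with
positive probability, play passes through $u$, makes no such move from $u$ onwards,
and is lost. In the new game let \MIN\ follow $\tau$, and above $u$ let her cut the
directions leading away from $u$. The same branches are lost again, which is a
contradiction. \qed
\end{proof}

\begin{theorem}\label{t-alt}\Name{The alternating index hierarchy}
The classes of languages of qualitative alternating automata satisfy
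\[
 \Pi_1~\subsetneq~\Sigma_1=\Pi_2~\subsetneq~\Sigma_2=\Pi_3~\subsetneq~
 \Sigma_3=\Pi_4~\subsetneq~\cdots~,
\]
and the inclusions remain strict over regular trees with two letters.
\end{theorem}
\begin{proof}
The equalities follow from \Lem{l-cut}, since a $\Sigma_n$ automaton is also a
$\Pi_{n+1}$ automaton.

For strictness put $\ell=n{+}1$ and define an automaton $\mathcal W$. It has looping
states $\top,\bot$ of priorities $2,3$; states $\St{on}_h$ of priority $\ell{+}1$,
for $0\leq h\leq\ell$; and states $\St{off}_{h,p}$ of priority $p$, for
$0\leq h<\ell$ and $3\leq p\leq\ell{+}1$. It starts in $\St{on}_\ell$, and has the
transitions
\[
\begin{array}{lcl@{\qquad}l}
 \St{on}_h&\to&(\St{on}_{h-1},\St{on}_h)\text{ or }(\St{off}_{h-1,h+1},\St{on}_h)
   &h\geq2,\text{ chosen by the owner of }h\\
 \St{on}_1&\to&(\St{on}_0,\St{on}_1)\\
 \St{on}_0&\to&(\bot,\bot)\text{ at }a,\quad(\top,\top)\text{ at }b\\
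 \St{off}_{h,p}&\to&(\St{off}_{h-1,p},\St{off}_{h,p})&h\geq1\\
 \St{off}_{0,p}&\to&(\St{on}_\ell,\St{on}_\ell)~.
\end{array}
\]
Its index is $\Pi_{n+1}$. On $T_A$ and $T_B$ it plays the offer game, except that the
owner decides about each left successor just before the coin determines whether it
is offered. The proof of \Lem{l-offer} applies unchanged. So $\mathcal W$ accepts
exactly one of the two trees, whatever the lengths $N_h$.

Given any $\Pi_n$ automaton, choose the lengths by \Lem{l-comb}. By
\Lem{l-transfer} it accepts both trees or neither, and so it differs from
$\mathcal W$ on one of them. \qed
\end{proof}

\section{Nondeterministic automata: collapse, and no simulation}\label{s-nondet}

\subsection{Three priorities are enough, and are needed}

\begin{lemma}\label{l-levy}\Name{Guessing the priority}
Every nondeterministic automaton is equivalent to a nondeterministic $\Sigma_3$
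automaton.
\end{lemma}
\begin{proof}
The new automaton builds a run of the old one, and at each node also guesses an even
priority $e$. Its own priority at a node with state $q$ is 3 if the guess has just
changed or $\pr(q)<e$. Otherwise it is 4 if $\pr(q)=e$, and 5 if $\pr(q)>e$. A branch
accepting for the new automaton is accepting for the old one.

Conversely take an accepting run, and let $Z$ be the least priority occurring
infinitely often on a random branch; it is almost surely even. At node $u$ guess an
even $e$ that maximises $\Pr(Z=e\mid u)$. L\'evy's zero-one law states that the
conditional probabilities of an event, given longer and longer prefixes, converge
almost surely to its indicator. So on almost every branch the guess is eventually
$Z$, and the branch is accepting. \qed
\end{proof}

For the lower bounds take $\Lambda=\{a,b,c\}$. Let $L_b$ be the set of trees in
which almost every branch has infinitely many $b$'s, and $L_c$ the set in which
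almost every branch has finitely many $c$'s. Let $t^*$ have $c$ at the nodes
$v0^{|v|}$ with $v$ non-empty, $b$ at the nodes whose depth is a power of three, and
$a$ elsewhere. The probability of a $c$ at depth $2m$ is $2^{-m}$, so $t^*$ lies in
$L_b\cap L_c$. Yet there is a $c$ below every node.

\begin{lemma}\label{l-obst}\Name{Two obstructions}
Let $\rho$ be an accepting run on $t^*$ of a nondeterministic $\Pi_3$ automaton with
language $L$.
\begin{enumerate}
\item[(i)] If $L\subseteq L_c$, then priority 2 is absent from some subtree of
$\rho$.
\item[(ii)] If $L\subseteq L_b$, then priority 2 is present in every subtree of
$\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\Delta(u)$ be the set of transitions, each taken with its letter, used
in the subtree at $u$. Choose $u$ to make it minimal. Then $\Delta(v)=\Delta(u)$ for
all $v$ below $u$, so these transitions form a closed and strongly connected system.
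One of them reads $c$.

Replace the subtree at $u$, and its run, by one that starts in the same state and,
on successive visits to a state along a branch, cycles through that state's
transitions in $\Delta(u)$. Almost every branch through $u$ now uses all of
$\Delta(u)$ infinitely often, so the new tree is not in $L_c$. If priority 2 occurred
in the original subtree, the new run would be accepting.

For (ii), let $Z_0$ be the set of states of priority 4, and let $Z_{i+1}$ consist of
those states in $Z_i$ that have an $a$-transition into $Z_i\times Z_i$. The sequence
is constant from $k=|Q|$ onwards. States in $Z_k$ accept the all-$a$ tree. So they do
not occur in $\rho$, since grafting that tree would give an accepted tree outside
$L_b$. Hence if all letters within distance $k$ below a node are $a$, then some state
within that distance has priority other than 4.

For large $i$, every node of depth $2\cdot3^i$ that ends in 1 has only $a$'s within
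distance $k$. So, conditionally on any prefix of length $2\cdot3^i-1$, a priority
other than 4 is met in the next $k{+}1$ steps with probability at least $2^{-k-1}$.
Almost surely this happens for infinitely many $i$. In a subtree without priority 2,
almost every branch would therefore be rejecting. \qed
\end{proof}

\begin{theorem}\label{t-nondet}\Name{The nondeterministic index hierarchy}
For qualitative nondeterministic automata, the B\"uchi class $\Pi_2$ and the
co-B\"uchi class $\Sigma_2$ are incomparable. Both are strictly contained in $\Pi_3$,
which is strictly contained in $\Sigma_3$. The class $\Sigma_3$ contains the
languages of every index.
\end{theorem}
\begin{proof}
Automata that remember the last letter put $L_b$ in $\Pi_2$, and $L_c$ in $\Sigma_2$,
and $L_b\cap L_c$ in $\Sigma_3$. Automata of index $\Pi_2$ or $\Sigma_2$ are also of
index $\Pi_3$, so \Lem{l-obst} applies to them. An accepting B\"uchi run has priority
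2 in every subtree, so $L_c\notin\Pi_2$ by (i). A co-B\"uchi run has it nowhere, so
$L_b\notin\Sigma_2$ by (ii). The two parts together give $L_b\cap L_c\notin\Pi_3$.
The rest is \Lem{l-levy}. \qed
\end{proof}

\subsection{Failure of simulation for B\"uchi automata}

Theorems \ref{t-alt} and \ref{t-nondet} already show that alternating automata of
high index have no nondeterministic equivalents. The B\"uchi case needs a separate
argument.

Let $\mathcal U$ be the following universal B\"uchi automaton. It starts in
$\St{wait}$, and its only choice belongs to \MIN. Its fourth state $\top$ loops and
has priority 2, while the other three have priority 3.
\[
\begin{array}{l@{\quad}|@{\quad}c@{\qquad}c@{\qquad}c}
 &a&b&c\\\hline
 \St{wait}&(\St{wait},\St{wait})\text{ or }(\St{test},\St{safe})
   &(\St{wait},\St{wait})&(\top,\top)\\
 \St{test}&(\St{test},\St{safe})&(\top,\top)&(\top,\top)\\
 \St{safe}&(\St{safe},\St{safe})&(\St{safe},\St{safe})&(\St{wait},\St{wait})
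\end{array}
\]
Before each $c$, player \MIN\ must take one test at a moment of her choosing. She
fails it if the branch keeps going left until the $a$'s run out. She needs just one
harmless opportunity between consecutive $c$'s. We show that a run cannot detect one
such opportunity hidden among very many.

\begin{theorem}\label{t-sim}\Name{No simulation theorem}
No qualitative nondeterministic automaton, of any index, is equivalent to
$\mathcal U$.
\end{theorem}
\begin{proof}
Suppose that $\mathcal N$, with state set $Q$, is equivalent to $\mathcal U$. Put
$m=|Q|^2+1$, and let $t$ be the tree in which every branch spells
\[
 (a^mb)^2\,c~(a^mb)^4\,c~(a^mb)^8\,c~\cdots~.
\]
We call each factor $a^mb$ a \emph{segment}, so that the $k$-th \emph{block} has
$2^k$ segments followed by $c$. In each block, whatever \MIN\ does, $\top$ is reached
with conditional probability at least $2^{-m}$. So $\mathcal U$ accepts $t$, and
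$\mathcal N$ has an accepting run $\rho$ on it.

\paragraph{Making one segment in each block harmless.}
Let $x$ be a node at which a segment begins. Choose $i<j<m$, depending on $x$, so
that $\rho$ has the same state at $x0^i$ and $x0^j$, and the same least priority on
the paths from $x$ to these two nodes. That is possible by the choice of $m$.

Let $r=(r_1,r_2,\ldots)$ select one segment from each block. For every $x$ at which a
selected segment begins, redirect the left edge of $x0^{j-1}$ to $x0^i$. Unfolding
the resulting graph gives a tree $t_r$ and a run $\rho_r$ of $\mathcal N$ on it. In
$t_r$ the leftmost path from the start of a selected segment has only $a$'s. By
taking her tests there, \MIN\ avoids $\top$ for ever. So $\mathcal U$ rejects every
$t_r$, and it remains to find an $r$ for which $\rho_r$ is accepting.

\paragraph{The effect on branches.}
A random branch of $t_r$ almost surely leaves each of the new loops. Erasing its
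complete circuits gives a branch of $t$, whose distribution we call $P_r$. By the
choice of $i,j$, the erasure does not change the least priority in any segment, and
so it does not affect acceptance. Let $\mathit{Rej}$ be the set of rejecting branches
of $\rho$. It is null for the uniform distribution $P$, and we need
$P_r(\mathit{Rej})=0$.

For the $s$-th segment of block $k$, define a function $f_{k,s}$ on branches of $t$.
With $x$ the node at which the branch begins that segment, and $i,j$ as chosen for
$x$, put
\[
 f_{k,s}=\begin{cases}
  1&\text{if the branch does not pass through }x0^i,\\
  0&\text{if it passes through }x0^j,\\
  (1-2^{i-j})^{-1}&\text{otherwise.}
 \end{cases}
\]
This is determined by the end of the segment, it has conditional mean one given $x$,
and $|f_{k,s}-1|\leq1$. Summing over the number of erased circuits shows that, on the
first $K$ blocks, $P_r$ has density $\prod_{k\leq K}f_{k,r_k}$ with respect to $P$.

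\paragraph{Selecting at random.}
Choose the $r_k$ independently and uniformly, and let $\overline P$ be the resulting
average of the $P_r$. Its density on the first $K$ blocks is
\[
 M_K=\prod_{k\leq K}F_k~,\qquad\text{where}\quad
 F_k=2^{-k}\sum_{s=1}^{2^k}f_{k,s}~.
\]
Under $P$ the terms $f_{k,s}-1$ are martingale differences bounded by one. Given the
earlier blocks they are therefore orthogonal with mean zero, and $F_k^2$ has
conditional mean at most $1+2^{-k}$. Hence $M_K^2$ has mean at most
$\prod_{k\geq1}(1+2^{-k})<3$.

The Cauchy--Schwarz inequality now gives $\overline P(Y)^2\leq3P(Y)$ for every event
$Y$ determined by finitely many blocks. Increasing unions extend this to open sets.
Since $\mathit{Rej}$ lies in open sets of arbitrarily small $P$-measure, we have
$\overline P(\mathit{Rej})=0$. Thus $P_r(\mathit{Rej})=0$ for almost every $r$. For
such an $r$, the tree $t_r$ is accepted by $\mathcal N$ and rejected by $\mathcal U$.
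\qed
\end{proof}

\section{Conclusion}

A player who cannot steer a Markov chain can still select among its successors, by
waiting for another attempt. Someone must then lose if the waiting goes on for ever,
and nested selections by opposing players need nested rules for deciding who. We have
shown that this need is real: no level of the quantitative $\mu$-calculus, and no
index of qualitative alternating automata, is sufficient. When only \MAX\ has
choices, three priorities suffice for automata. But even one choice of \MIN's, under
a B\"uchi condition, may be impossible to remove.

\Thm{t-logic} concerns exact values. It does not decide whether a formula can be
\emph{approximated}, uniformly over all finite chains, by formulae of some fixed
level. Our argument uses only which probabilities are positive, and that question
would require their sizes as well.

\section{Related work}

Bradfield \cite{Bra98}, Lenzi \cite{Len96} and Arnold \cite{Arn99} proved hierarchy
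theorems for the Boolean calculus. Kupferman and Vardi \cite{KV01} give a direct
translation into weak automata over words. Lehtinen and Lhote \cite{LL25} extend the
collapse to classes of trees of finitely bounded Cantor--Bendixson rank. All these
results use the classical semantics.

The quantitative calculus is due to Morgan and McIver \cite{MM97} and to Huth and
Kwiatkowska \cite{HK97}. McIver and Morgan \cite{MM07} established its game
interpretation over finite systems, together with memoryless strategies for formula
games. Mio \cite{Mio12} extended the interpretation to infinite systems. Other
probabilistic calculi contain or define probability thresholds
\cite{CKP15,LSWZ15,MS17}. They recover the Boolean modalities, and so can separate
our chains directly; \Thm{t-logic} makes no claim about them.

Qualitative tree automata were introduced by Carayol, Haddad and Serre \cite{CHS14}.
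The closest work to ours is \cite{FPS13,Ber21}, which proves emptiness decidable for
alternating B\"uchi automata and undecidable for universal co-B\"uchi automata. The
second result is what excludes an effective simulation in the co-B\"uchi case. The
first shows that undecidability of emptiness cannot be used in the B\"uchi case.

\medskip
Several of our tools have earlier sources. The places $A_h,B_h$ are a probabilistic
version of the processes with which Groote and Vaandrager separate the nested
simulation equivalences \cite{GV92}, and the relations $\sqsubseteq_j$ play the part
of nested simulations. Grades are iterated positive attractors. Lexicographic
one-step conditions for almost-sure parity objectives go back to de Alfaro and
Henzinger \cite{dAH00}; see also \cite{CJH03}. \Lem{l-cert} is a certificate of that
kind, stated with end components \cite{dA97} and arranged so as to count its levels
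exactly. Guessing the eventual priority, as in \Lem{l-levy}, is familiar from
limit-deterministic automata \cite{CY95}. The last step of \Thm{t-sim} is the
standard second-moment test for absolute continuity.

\appendix
\section{Proof of \Lem{l-grade} from \Sec{s-rounds}}\label{a-grade}

\paragraph{Part (i).}
We show by induction on $i$ that every non-terminal vertex of $V_i$ has a successor
in $V_i$, and that a chance vertex of $V_i$ has all its successors there. This is
clear for $i=1$. Take a non-terminal vertex in $V_{i+1}$. If it belongs to chance or
to the owner of $i$, then none of its successors has grade $i$, by Rule (b).
Otherwise Rule (c) failed for it, so it has a successor in $V_{i+1}$.

The set $V_{\ell+1}$ of ungraded vertices contains no terminal. Were it non-empty,
the players could stay in it for ever, contrary to the definition of a round.

\medskip
The rules now give four facts about a non-terminal vertex $v$ of grade $i$.
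\begin{enumerate}
\item Some successor has grade $i$ and smaller rank.
\item If $v$ belongs to chance, every successor has grade at least $i$.
\item If $v$ belongs to the player who does not own $i$, every successor has either
smaller grade, or grade $i$ and smaller rank.
\item If $v$ belongs to a player and has a successor of grade $j<i$, then $j$ is owned
by the other player. (Otherwise Rule (b) would have given $v$ grade $j$.)
\end{enumerate}

\paragraph{Part (ii).}
The chance case follows from Items 1 and 2. At a \MAX\ vertex, successor grades below
$i$ are odd by Item 4, and successor grades above $i$ occur only for even $i$ by Item
3. In both cases they are $\prec i$, and by Item 1 grade $i$ itself occurs. The case
of \MIN\ is symmetric.

\paragraph{Part (iii).}
Let $P$ own the grade of $v$. At each of his vertices let him move to a successor of
the same grade and smaller rank. Fix a strategy of the opponent. Among the histories
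of positive probability, take one whose last vertex has the least grade $j$ and,
subject to that, the least rank. By Items 1 and 3 that vertex is terminal. So $j$ is
the least level reached with positive probability.

The first vertex of grade $j$ on this history is either $v$, or is entered from a
vertex of larger grade. In the latter case the preceding vertex belongs to the
opponent, by Item 2 and the choice of $P$'s strategy, and Item 4 applies. In both
cases $P$ owns $j$. \qed

\section{Proof of \Lem{l-cert} from \Sec{s-rounds}}\label{a-cert}

We use downward induction on $e$, in steps of two. If $e>\ell$ there are no links and
nothing to prove.

Otherwise we split $U$ into parts $K_1,K_2,\ldots$ as follows. Suppose that
$U_k=U\setminus(K_1\cup\cdots\cup K_{k-1})$ is non-empty. Call an action of
$\mathcal M$ at a vertex of $U_k$ \emph{live} if all its links end in $U_k$ and have
priority greater than $e$. The links of the live actions form a graph on $U_k$. Let
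$K_k$ be a strongly connected component that no link of this graph leaves; it may be
a single vertex with no live action. Let $\mathcal M_k$ be the collection of live
actions at vertices of $K_k$.

If $\mathcal M_k$ is non-empty it is an end component. Its least priority is then
even and greater than $e$, hence at least $e{+}2$. So in every case the induction
hypothesis applies to $K_k$, $e{+}2$ and $\mathcal M_k$, and gives an assignment
$\lambda_k$. For $q\in K_k$ define
\[
 \lambda(q,p,q')=\begin{cases}
  e&\text{if $p=e$, or $q'$ lies in an earlier part,}\\
  \lambda_k(q,p,q')&\text{if $p\geq e+2$ and $q'\in K_k$,}\\
  e+1&\text{otherwise.}
 \end{cases}
\]
The last case arises only when $p>e$, so all levels lie in $[e,\ell]$.

\paragraph{Part (i).}
An action at a vertex of $K_k$ that was not live at stage $k$ contains a link of
level $e$, the least level available. One that was live belongs to $\mathcal M_k$,
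and its levels are given by $\lambda_k$.

\paragraph{Part (ii).}
If $H$ contains priority $e$ we are done. Otherwise let $K_k$ be the earliest part
containing a vertex of $H$. No link of $H$ with source in $K_k$ has level $e$. Since
the least level at each vertex is even, none has level $e{+}1$ either. So all these
links end in $K_k$ and have priority at least $e{+}2$. By strong connectivity they
are the whole of $H$, and Part (ii) for $\lambda_k$ applies. \qed

\section{Proof of \Lem{l-comb} from \Sec{s-alt}}\label{a-comb}

For $h=0$ the relation (\ref{e-ladder}) is trivial. Suppose that $h<\ell$, and that
the earlier lengths have been chosen so that it holds at $h$ for every marking.

Write $u$ for $A_{h+1}$. The vertices \emph{over} a node $s$ are the vertices
$(s,\kappa)$ together with the intermediate vertices of the step taken from them. Let
$V$ be the number of vertices reachable from those over $u$, themselves included. It
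depends neither on the marking nor on $N_h$, and it bounds their ranks. We take
$N_h=2V$ and fix a marking.

The nodes $u$ and $w_t$ have the same label, so each vertex $v$ over $u$ has a
counterpart $v^t$ over $w_t$. The successors of $u$ are $(B_h,u)$, those of $w_0$ are
$(A_h,u)$, and those of $w_{t+1}$ are $(B_h,w_t)$. Hence \Lem{l-compare}(i) and
induction on $t$ give
\begin{equation}\label{e-below}
 g(w_t)~\sqsubseteq_h~g(u)\qquad\text{for all }t\leq2V~.
\end{equation}

We next show, for $1\leq i\leq\ell$ and $m\leq V$, that
\begin{equation}\label{e-catch}
 g(w_m)\equiv_i g(u)\qquad\text{implies}\qquad g(u)\sqsubseteq_i g(w_{m+V})~.
\end{equation}
Assume the left side. By \Lem{l-compare}(i), the grades of $v$ and $v^t$ are
$\equiv_i$-related for all $v$ over $u$ and all $t>m$. It therefore suffices to prove,
by induction on $k\geq1$, that if $v$ has grade $i$ and rank $k$ then $v^t$ has grade
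$i$ whenever $t\geq m{+}k$.

Each successor $x$ of $v$ corresponds to a successor $x'$ of $v^t$. This is $x^t$
within the step, $x$ itself after a left turn, and $x^{t-1}$ after a right turn. In
each case the grades of $x$ and $x'$ are $\equiv_i$-related, since $t{-}1\geq m$.
Thus $x$ lies in $V_i$ exactly when $x'$ does. If moreover $x$ has grade $i$ and rank
less than $k$, then $x'$ has grade $i$, either because $x'=x$ or by the induction
hypothesis. As $v^t$ lies in $V_i$, the rule of Def.~\ref{d-grade} that admitted $v$
admits $v^t$ as well. That proves (\ref{e-catch}).

Finally we use (\ref{e-catch}) twice. From (\ref{e-below}) we have
$g(w_0)\equiv_h g(u)$, and hence $g(u)\sqsubseteq_h g(w_V)$; for $h=0$ this holds
trivially. Together with (\ref{e-below}) that gives $g(w_V)\equiv_{h+1}g(u)$, and so
\[
 g(A_{h+1})~=~g(u)~\sqsubseteq_{h+1}~g(w_{2V})~=~g(B_{h+1})~,
\]
as required. \qed

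\end{document}
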